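\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\g}{\mathfrak g}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\SO}{\mathrm{SO}}

\begin{document}
\title{Ruelle operator theorem for isometric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Ruelle operator theorem for iterated function systems with no
contraction: the maps lie in a compact simple Lie group and act by isometries.
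For almost every choice of maps, and then for all positive H\"older
place-dependent probabilities, there is a unique stationary measure. It has a
positive H\"older density and is approached at a stretched exponential rate.
On the $2$-sphere this holds for every free family of rotations taken with
their inverses. For arbitrary generators of a dense subgroup and arbitrary
positive H\"older weights we give a necessary and sufficient condition.
\end{abstract}
\maketitle

\section{\bf Introduction}

Let $w_1,\dots,w_m$ be continuous self-maps of a compact metric space $K$, and
let $p_1,\dots,p_m$ be positive continuous functions on $K$. The associated
\emph{Ruelle operator} on $C(K)$ is
\[
Tf(x)=\sum_{j=1}^m p_j(x)f(w_jx).
\]
For a multi-index $J=(j_1\cdots j_n)$ put $w_J=w_{j_1}\cdots w_{j_n}$ and
\[
p_J(x)=p_{j_1}(w_{j_2}\cdots w_{j_n}x)\cdots p_{j_n}(x),\qquad q_J=\max_K p_J .
\]
Then $T^nf=\sum_{|J|=n}p_J\cdot f\circ w_J$. Denote the spectral radius of $T$
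by $\varrho$. The \emph{Ruelle operator theorem} is the assertion that there are
a positive $h\in C(K)$ and a probability measure $\mu$ with
$\varrho^{-n}T^nf\to\mu(f)h$ uniformly for all $f\in C(K)$. In that case $h$ and
$\mu$ are, up to scalars, the only eigenfunction and eigenmeasure for $\varrho$.
If $\sum_jp_j=1$ we call the weights \emph{probabilities}. Then $\varrho=1$,
$h=1$, and $\mu$ is the unique stationary measure of the Markov chain that moves
from $x$ to $w_jx$ with probability $p_j(x)$.

The theorem goes back to Ruelle \cite{Rue} and Bowen \cite{Bow}, for the inverse
branches of a shift. It holds for contractive systems with Dini weights
\cite{FL} and for Markov systems that contract on average \cite{BDEG}. Lau and Ye
\cite{LY} allowed nonexpansive maps, provided one of them is a strict
contraction. Jiang and Ye \cite{JY} need only one weak contraction, together with
\begin{equation}\label{JY}
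\sup_{x\in K}\sum_{|J|=n}p_J(x)\,\sup_{y\ne x}\frac{\dist(w_Jx,w_Jy)}{\dist(x,y)}
<\varrho^n\quad\text{for some }n .
\end{equation}
This line of work leads to the question whether contraction can be given up
altogether. For isometries, \eqref{JY} reads $\|T^n\|<\varrho^n$, which is never
true. We show that noncommutativity can take the place of contraction.

Throughout, $G$ is a compact connected Lie group with simple Lie algebra $\g$,
and $K$ is a homogeneous space of $G$ with invariant probability measure $dx$.
The basic example is $\SO(3)$ acting on the sphere.

\begin{de}
An \emph{isometric system} consists of elements $w_1,\dots,w_m$ generating a dense
subgroup of $G$ and positive $\alpha$-H\"older functions $p_1,\dots,p_m$ on $K$,
where $0<\alpha\le1$. It is \emph{symmetric} if the set $\{w_j\}$ is closed under
inversion; this puts no condition on the weights. The \emph{strong Ruelle operator
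theorem} holds for the system if there are positive H\"older functions $h,h^*$ and
constants $C,c>0$ such that
\[
\Big\|\varrho^{-n}T^nf-h\int fh^*\,dx\Big\|_\infty\le Ce^{-n^c}\|f\|_{C^\alpha}
\qquad(f\in C^\alpha(K),\ n\ge1).
\]
\end{de}

This implies the Ruelle operator theorem, with $\mu$ a multiple of $h^*dx$.

\begin{thm}[Main Theorem]\label{main}
Let $R\ge2$. There is a set $\Omega\subset G^R$ of full Haar measure such that, for
$(a_1,\dots,a_R)\in\Omega$, the strong Ruelle operator theorem holds for each of the
families
\[
\{a_1,\dots,a_R\}\qquad\text{and}\qquad\{a_1^{\pm1},\dots,a_R^{\pm1}\}
\]
with every choice of positive H\"older probabilities. If $G=\SO(3)$, the statement
about the second family holds for every free basis $(a_1,\dots,a_R)$ of a subgroup.
\end{thm}

The probabilities need not be close to constants. For general weights we have an
exact counterpart of \eqref{JY}.

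\begin{thm}\label{weights}
Let $(a_1,\dots,a_R)\in\Omega$, and give the maps $a_1,\dots,a_R$ positive H\"older
weights. The Ruelle operator theorem holds if and only if
\[
\max_{|J|=n}q_J<\varrho^n\quad\text{for some }n,
\]
and it then holds in the strong form.
\end{thm}

Both results rest on Theorem \ref{crit}, which characterizes the strong Ruelle
operator theorem for every isometric system. The case of $\SO(3)$ also uses the
next theorem. Call $w_1,\dots,w_m$ \emph{Liouville} if for every $A$ there are
$\ell\ge2$ and a word $\eta$ of length at most $\ell$ in the $w_j^{\pm1}$ with
$0<\dist(\eta,\id)<\exp(-\ell^A)$. Such tuples form a residual set, since elements
of finite order are dense in $G$.

\begin{thm}\label{liou}
The strong Ruelle operator theorem holds for every symmetric isometric system whose
maps are Liouville, whatever the weights.
\end{thm}

The closest earlier results concern the chain $x\mapsto x\pm\vartheta$ on the
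circle. Sinai \cite{Sin} proved unique ergodicity and mixing for Diophantine
$\vartheta$ and smooth probabilities. Conze and Guivarc'h \cite{CG} proved unique
ergodicity for all irrational $\vartheta$ and probabilities of bounded variation.
The stationary measure on the circle can be singular when $\vartheta$ is Liouville
(see \cite{CG,DFS}), in contrast with Theorem \ref{liou}. Czudek and Dolgopyat
\cite{CD} obtained rates of mixing on the circle, and they point out that for
general group actions uniqueness and mixing are not well understood. On simple
groups the previous results known to us are for constant weights, where Haar measure
is stationary from the start. Dolgopyat \cite{Dol} and Varj\'u \cite{Var} gave rates
for all generators, and Bourgain--Gamburd \cite{BG} and Benoist--de Saxc\'e \cite{BS}
proved a spectral gap for algebraic generators. Our theorems assume no spectral gap.

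With variable weights no invariant density is known in advance, and one has to
exclude that mass collects in small traps. We measure functions in a norm built from
approximate eigenfunctions. If $T^n$ hardly decreases the norm of a function, the
function is almost invariant near each point under many elements $w_Iw_J^{-1}$. By
the pigeonhole principle many of these are so close to the identity that they barely
change the weights. Short words in them reach a very long range of finer scales, so
the function cannot oscillate at those scales. An induction then extends this range
to all scales.

The construction of short words is a local form of the Solovay--Kitaev commutator
argument \cite{DN}. The use of elements near the identity to control high
frequencies is suggested by the restricted spectral gap that Boutonnet, Ioana and
Salehi Golsefidy \cite{BISG} proved for algebraic generators. Escape from subgroups
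is the hypothesis familiar from \cite{BG,BS}. Our description of $\Omega$ combines
the strong density theorem of Breuillard, Green, Guralnick and Tao \cite{BGGT} with a
weak Diophantine estimate like that of Kaloshin and Rodnianski \cite{KR}. Theorem
\ref{liou} is in the spirit of Gordon's theorem \cite{Gor} on the absence of
localization.

In \S2 we collect notation and a first bound on $\|T^n\|$. In \S3 we reduce the
strong Ruelle operator theorem to an estimate on a finite range of frequencies. The
necessary and sufficient condition is proved in \S4, and the three theorems above
in \S5.

\section{\bf Preliminaries}

We lift the weights to $G$ and assume $K=G$. The functions $h,h^*$ will be limits
of averages of iterates of the constant function, so they descend to the original
space. Dividing the weights by $\varrho$, we assume $\varrho=1$ in the proofs.

Fix a bi-invariant Riemannian metric, and write $d=\dim G$, $|g|=\dist(g,\id)$ and
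$(f\circ g)(x)=f(gx)$. Functions are real valued and $\|\cdot\|$ is the supremum
norm. The letters $C,c$ denote positive constants, also when they occur as exponents.
They depend only on the system and may change from line to line. ``Large'' means
larger than such a constant.

The adjoint $T^*$ of $T$ on $L^2(G)$ is the Ruelle operator of the isometric system
$(w_j^{-1},p_j\circ w_j^{-1})$. Put
\[
Z(n)=\max_{0\le k\le n}\,(k+1)\sum_{|J|=k}q_J .
\]
This quantity is the same for $T$ and $T^*$. Since the maps are isometries,
\begin{equation}\label{dist}
|\log p_J(x)-\log p_J(y)|\le Cn\dist(x,y)^\alpha\qquad(|J|=n\ge1).
\end{equation}
It follows that
\begin{equation}\label{qJ}
q_J\le Cn^{d/\alpha}\int p_J\,dx,\qquad
\|T^nf\|_{C^\alpha}\le CZ(n)\|f\|_{C^\alpha}.
\end{equation}
Positivity of $T$ and $\varrho=1$ give
\begin{equation}\label{minmax}
\min T^n1\le1\le\max T^n1 .
\end{equation}

We use some standard harmonic analysis. Let $\HH[a,b]$ be the span of the
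eigenfunctions of $\sqrt{-\Delta}$ with eigenvalue in $[a,b]$. It is invariant under
translations, and $\|f\|\le C\lambda^{d/2}\|f\|_2$ on $\HH[0,\lambda]$ for
$\lambda\ge1$. The highest weights in a tensor product of irreducible representations
are sums of the highest weight of one factor and a weight of the other. Hence
\begin{equation}\label{prod}
\HH[0,s]\cdot\HH[a,b]\subset\HH[a-s-C,\,b+s+C].
\end{equation}
Fix a smooth even function $0\le\psi\le1$, equal to $1$ on $[-1,1]$ and supported in
$[-2,2]$. Set
\[
\Pi_\lambda=\psi(\sqrt{-\Delta}/\lambda),\qquad D_\lambda=\Pi_{2\lambda}-\Pi_\lambda .
\]
The range of $D_\lambda$ lies in $\HH[\lambda,4\lambda]$. One has
$\Pi_\lambda f(x)=\int k_\lambda(g)f(xg)\,dg$ with
$\int|k_\lambda(g)|(1+\lambda|g|)\,dg\le C$, and
\[
\|\nabla\Pi_\lambda f\|\le C\lambda\|f\|,\qquad
\|f-\Pi_\lambda f\|\le C\lambda^{-\gamma}\|f\|_{C^\gamma}\quad(0<\gamma\le1).
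\]
Left and right translations commute, so \eqref{dist} gives
\begin{equation}\label{comm}
\|T^nD_\lambda-D_\lambda T^n\|\le CZ(n)\lambda^{-\alpha}.
\end{equation}

Let $\mathcal Af=m^{-1}\sum_jf\circ w_j$.

\begin{lemma}\label{gap}
There is $k_0$ such that, for large $\lambda$ and $f\in\HH[0,\lambda]$ of mean zero,
\begin{gather*}
\|\mathcal A^{k_0}f\|_2\le\big(1-(\log\lambda)^{-C}\big)\|f\|_2,\\
\|f\|_2\le(\log\lambda)^C\max_{|I|=|J|=k_0}\|f\circ w_I-f\circ w_J\|_2 .
\end{gather*}
\end{lemma}

\begin{proof}
Let $\Gamma_k$ be generated by the $w_Iw_J^{-1}$ with $|I|=|J|=k$. These groups
increase with $k$, and $w_j\Gamma_kw_j^{-1}\subset\Gamma_{k+1}$. The closed semigroup
generated by the $w_j$ is $G$, so the closure of $\bigcup\Gamma_k$ is normal. It is
not central, since the $w_j$ do not all commute, and so it equals $G$. For large $k$,
therefore, $\Ad\Gamma_k$ spans $\End\g$, and $\Gamma_k$ is infinite by the
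Jordan--Schur theorem. The Lie algebra of $\overline{\Gamma_k}$ is then a nonzero
invariant subspace, so $\Gamma_k$ is dense. Call one such index $k_0$.

Varj\'u \cite[Corollary 7]{Var} proved the following. If $\nu$ is a probability
measure on $G$ and the elements $gg'^{-1}$ with $g,g'\in\operatorname{supp}\nu$
generate a dense subgroup, then
$\|\int f\circ g\,d\nu(g)\|_2\le1-c\log^{-C}(2+\|f\|_{\rm Lip})$ for every $f$ of
mean zero with $\|f\|_2=1$. This gives the first inequality. The second follows,
because $\|f\|_2^2-\|\mathcal A^{k_0}f\|_2^2$ is half the average of
$\|f\circ w_I-f\circ w_J\|_2^2$.
\end{proof}

\begin{pro}\label{steer}
For small $r>0$ there is $\ell\le(\log1/r)^C$ such that
\begin{equation}\label{spread}
\min T^\ell f\ge c^\ell\inf_{B(y,r)}f\qquad(f\ge0,\ y\in G).
\end{equation}
Moreover $Z(n)\le\exp((\log n)^C)$ for $n\ge3$, and $T^*$ has spectral radius $1$
on $C(G)$.
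\end{pro}

\begin{proof}
Let $\phi=\max(0,1-\dist(\cdot,y)/r)$ and $\lambda=r^{-d-2}$. Then
$\int\phi\ge cr^d$ and $\|\phi-\Pi_\lambda\phi\|\le Cr^{d+1}$. By Lemma \ref{gap},
$\|\mathcal A^\ell\Pi_\lambda\phi-\int\phi\|\le r^{d+1}$ for some
$\ell\le(\log1/r)^C$ independent of $y$. Hence $\mathcal A^\ell\phi>0$. So every
point is sent into $B(y,r)$ by some $w_J$ with $|J|=\ell$, which proves
\eqref{spread}.

By \eqref{dist}, $T^n1\ge c\|T^n1\|$ on a ball of radius $cn^{-1/\alpha}$. Now
\eqref{spread} and \eqref{minmax} give $\|T^n1\|\le\exp((\log n)^C)$, and \eqref{qJ}
gives the bound on $Z(n)$. Finally
$cn^{-d/\alpha}\le\int T^n1=\int T^{*n}1\le\|T^{*n}1\|\le Z(n)$.
\end{proof}

In particular everything in this section applies to $T^*$ as well.

\section{\bf Ruelle Operator Theorem}

From now on $\lambda$ denotes a large power of $2$, and $\beta=\alpha/8$.

\begin{de}
We say that $\lambda$ is \emph{damped} if there is $n$ with
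$Z(n)\le\lambda^{\alpha/4}$ such that $T^nD_\lambda$ and $T^{*n}D_\lambda$ have norm
at most $\lambda^{-\beta}$ on $C(G)$.
\end{de}

For small $\kappa>0$ we use the approximate eigenfunctions
\[
u=\sum_{k\ge0}e^{-\kappa k}T^k1,\qquad v=\sum_{k\ge0}e^{-\kappa k}T^{*k}1 .
\]
They satisfy $u,v\ge1$, $Tu\le e^\kappa u$ and $T^*v\le e^\kappa v$. The terms with
$k>\kappa^{-2}$ contribute at most $C\sum e^{-\sqrt k}Z(k)\le C$ to their H\"older
norms. By Proposition \ref{steer} we can therefore fix $C_0$ so that
\[
U=\exp\big((\log1/\kappa)^{C_0}\big)
\]
bounds $\kappa^{-3}$, $Z(\kappa^{-3})$, $\|u\|_{C^\alpha}$ and $\|v\|_{C^\alpha}$.
Put $c_0=1/(2C_0)$, and call $\kappa$ \emph{admissible} for $\lambda$ if
\[
\exp\big(-(\log\lambda)^{c_0}\big)\le\kappa\le1/\log\lambda .
\]
Then $U\le\exp\sqrt{\log\lambda}$. Thus any fixed power of $U$ is negligible against
any fixed positive power of $\lambda$.

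Write $\|F\|_{uv}^2=\int F^2uv\,dx$. Given $n\ge1$, let $\bar F=T^n(uF)/T^nu$ and
define the \emph{energy}
\begin{equation}\label{energy}
\begin{split}
E_n(F)={}&\int v(x)\sum_{|J|=n}p_J(x)u(w_Jx)\big(F(w_Jx)-\bar F(x)\big)^2dx\\
&+\int F^2u\,(e^{\kappa n}v-T^{*n}v)\,dx .
\end{split}
\end{equation}
Both integrands are nonnegative. The sum over $J$ equals
$T^n(uF^2)-\bar F^2T^nu$. Hence
$E_n(F)=e^{\kappa n}\|F\|_{uv}^2-\int\bar F^2\,v\,T^nu\,dx$. Since
$T^nu\le e^{\kappa n}u$, we obtain
\begin{equation}\label{decay}
\|T^n(uF)/u\|_{uv}^2\le e^{\kappa n}\big(e^{\kappa n}\|F\|_{uv}^2-E_n(F)\big).
\end{equation}

\begin{lemma}\label{damp}
Let $\kappa$ be admissible for $\lambda$, and let $4\kappa n\le1$. Suppose that
\begin{equation}\label{poin}
E_n(F)\ge4\kappa n\|F\|_{uv}^2\quad\text{whenever }uF\in\HH[\lambda/2,8\lambda].
\end{equation}
Then $\lambda$ is damped.
\end{lemma}

\begin{proof}
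Put $s=\kappa n$ and $N(f)=\|f/u\|_{uv}$. The norm $N$ is within a factor $U$ of the
$L^2$ norm. As $e^s(e^s-4s)\le e^{-s}$, inequality \eqref{decay} gives
$N(T^nf)\le e^{-s/2}N(f)$ on $\HH[\lambda/2,8\lambda]$.

Let $\tilde T$ be the operator with weights $\Pi_{\sqrt\lambda}\,p_j$. For
$k\le\kappa^{-3}$, the operator $T^k-\tilde T^k$ and its adjoint have norm at most
$CU\lambda^{-\alpha/2}$ on both $C(G)$ and $L^2(G)$. Since $s\ge1/U$, it follows that
$N(\tilde T^nf)\le e^{-s/4}N(f)$ on $\HH[\lambda/2,8\lambda]$. By \eqref{prod}, up to
$\kappa^{-3}$ applications of $\tilde T$ or $\tilde T^*$ move frequencies by less
than $\lambda/4$ in total.

Let $k$ be the least multiple of $n$ with $\kappa k\ge4d\log\lambda$. Then
$k\le\kappa^{-3}$, and iteration gives
\[
\|\tilde T^kf\|_2\le U^2\lambda^{-d}\|f\|_2\qquad(f\in\HH[3\lambda/4,5\lambda]).
\]
Since $\tilde T^{*k}$ maps $\HH[\lambda,4\lambda]$ into $\HH[3\lambda/4,5\lambda]$,
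duality gives the same bound for $\tilde T^{*k}$ on $\HH[\lambda,4\lambda]$. So
$\tilde T^kD_\lambda$ and $\tilde T^{*k}D_\lambda$ have norm at most
$CU^2\lambda^{-d/2}$ on $C(G)$. Returning to $T$ adds at most
$CU\lambda^{-\alpha/2}$. Also $Z(k)\le U\le\lambda^{\alpha/4}$.
\end{proof}

\begin{lemma}\label{bounded}
Let $1\le M\le\exp((\log\lambda)^{c_0/2})$. Suppose that $T^k1$ and $T^{*k}1$ take
values in $[1/M,M]$ for all $k$ with $Z(k)\le\lambda^{\alpha/4}$. Then $\lambda$ is
damped.
\end{lemma}

\begin{proof}
For admissible $\kappa$ the hypothesis covers all $k\le\kappa^{-2}$. So $u$ and $v$
lie between $c/(\kappa M)$ and $CM/\kappa$. Let $uF\in\HH[\lambda/2,8\lambda]$. The
function $uF\cdot\Pi_{\sqrt\lambda}(1/u)$ belongs to $\HH[\lambda/4,9\lambda]$ and is
within $CU^2\lambda^{-\alpha/2}\|F\|_2$ of $F$ in $L^2$. Applying Lemma \ref{gap} to
it, we find
\[
E_{k_0}(F)\ge c(\min u)(\min v)\max_{|I|=|J|=k_0}\|F\circ w_I-F\circ w_J\|_2^2
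\ge M^{-4}(\log\lambda)^{-C}\|F\|_{uv}^2,
\]
with $C\ge1$ independent of $\kappa$. The choice
$4\kappa k_0=M^{-4}(\log\lambda)^{-C}$ is admissible, so Lemma \ref{damp} applies.
\end{proof}

The following criterion is the basis of all later proofs.

\begin{pro}\label{finite}
There is a constant $B_0$ with the following property. If, for some large $t$, every
$\lambda$ with $t\le\log\lambda\le t^{B_0}$ is damped, then the strong Ruelle operator
theorem holds.
\end{pro}

\begin{proof}
Let $\lambda_0$ be the least power of $2$ with $\lambda_0\ge e^t$. Let
$\lambda_1\le\infty$ be the least $\lambda\ge\lambda_0$ that is not damped. Call an
integer $N$ \emph{allowed} if $Z(N)\le\lambda_1^{\alpha/4}$. Steps 1 and 2 apply
equally to $T$ and $T^*$.

\emph{Step 1.} For allowed $N$ and all $\lambda\ge\lambda_0$,
\begin{equation}\label{LY}
\|D_\lambda T^Nf\|\le C\lambda^{-\beta}\Big(\|f\|_{C^\alpha}+\max_{k\le N}\|T^kf\|\Big).
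\end{equation}
If $Z(N)\le\lambda^{\alpha/4}$, this follows from \eqref{qJ}. Otherwise
$\lambda<\lambda_1$, so $\lambda$ is damped, and the corresponding $n$ is less than
$N$. Then \eqref{LY} follows from \eqref{comm} and the identity
\[
D_\lambda T^Nf=T^nD_\lambda T^{N-n}f+(D_\lambda T^n-T^nD_\lambda)T^{N-n}f .
\]

\emph{Step 2.} For allowed $N$,
\begin{equation}\label{two}
\exp(-t^C)\le T^N1\le\exp(t^C).
\end{equation}
Let $M=\max_{k\le N}\|T^k1\|$, and let $\phi=T^k1$ with $k\le N$. Summing \eqref{LY}
gives $\|\phi-\Pi_\lambda\phi\|\le C\lambda^{-\beta}M$ for $\lambda\ge\lambda_0$. If
this bound is at most $\|\phi\|/8$, the gradient estimate for $\Pi_\lambda$ shows that
$\phi\ge\|\phi\|/2$ on a ball of radius $c/\lambda$. In that case \eqref{spread} gives
\begin{equation}\label{low}
\min T^{k+\ell}1\ge c^\ell\|\phi\|/2,\qquad\ell=\ell(\lambda)\le(\log\lambda)^C .
\end{equation}
First choose $k$ with $\|\phi\|=M$. As $t$ is large, we may take $\lambda=\lambda_0$.
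By \eqref{minmax} we get $M\le\exp(t^C)$. Next let $k\le N$ be arbitrary. Since
$\|\phi\|\ge1$, we may take one $\lambda$ with $\log\lambda\le t^C$ for all $k$. Then
\eqref{low} with $k=N-\ell$ gives the lower bound in \eqref{two} for $N\ge\ell$. For
$N<\ell$ use $T^N1\ge c^N$.

\emph{Step 3.} Put $B_0=2C/c_0$, with $C$ as in \eqref{two}. If $\lambda_1$ were
finite, then $\log\lambda_1>t^{B_0}$, and Lemma \ref{bounded} would show that
$\lambda_1$ is damped. Hence $\lambda_1=\infty$ and every $N$ is allowed.

\emph{Step 4.} Constants may now depend on $t$. By \eqref{LY}, \eqref{two} and the
Littlewood--Paley description of H\"older spaces,
$\|T^nf\|_{C^\beta}\le C\|f\|_{C^\alpha}$ for all $n$. So the Ces\`aro averages of
$T^n1$ have a uniform limit point $h\in C^\beta$, with $h>0$ and $Th=h$. In the same
way we obtain $h^*>0$ with $T^*h^*=h^*$. Normalize so that $\int h^*=\int hh^*=1$.

Let $\|f\|_{C^\alpha}\le1$ and $F_n=T^nf/h-\int fh^*$. These functions are bounded in
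$C^\beta$, and $\int F_nhh^*=0$. We use \eqref{energy} and \eqref{decay} with
$(u,v,\kappa)$ replaced by $(h,h^*,0)$. Thus $\|F_n\|_{hh^*}$ is nonincreasing and
\[
\|F_{n+k_0}\|_{hh^*}^2\le\|F_n\|_{hh^*}^2-E_{k_0}(F_n).
\]
Lemma \ref{gap}, applied to $\Pi_\lambda F_n-\int F_n$, gives
\[
\|F_n\|_{hh^*}\le\Big\|F_n-\int F_n\Big\|_{hh^*}
\le(\log\lambda)^CE_{k_0}(F_n)^{1/2}+C\lambda^{-\beta}.
\]
So, as long as $\|F_n\|_{hh^*}\ge2C\lambda^{-\beta}$, this norm is multiplied by at
most $1-(\log\lambda)^{-C}$ every $k_0$ steps. Taking $\log\lambda$ comparable to a
small power of $n$, we get $\|F_n\|_2\le Ce^{-n^c}$. Interpolation with the
$C^\beta$ bound gives an estimate of the same form for $\|F_n\|$.
\end{proof}

\section{\bf A necessary and sufficient condition}

Fix a small $\rho_0>0$, depending only on $G$. Brackets denote commutators in $G$ as
well as in $\g$. For small $X,Y\in\g$,
\begin{equation}\label{BCH}
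\big|[e^X,e^Y]\big|\asymp\big|[X,Y]\big|,\qquad
\log[e^X,e^Y]=[X,Y]+O\big(|X||Y|(|X|+|Y|)\big).
\end{equation}

\begin{de}
Let $S\subset B(\id,\rho_0)$ contain $\id$ and be closed under inversion. We call $S$
\emph{$\theta$-irreducible} if for all unit vectors $X,Y\in\g$ there is a product $g$
of $d^2$ elements of $S$ with $|\langle\Ad(g)X,Y\rangle|\ge\theta$.

For a nonempty set $\JJ$ of multi-indices put $S(\JJ)=\{w_Iw_J^{-1}:I,J\in\JJ\}$. We
call $\JJ$ \emph{$\theta$-degenerate} if $S(\JJ)$ lies in $B(\id,\rho_0)$ but is not
$\theta$-irreducible.
\end{de}

The model of a degenerate set is one for which the $w_J$ lie in a small piece of a
coset of a proper closed subgroup.

\begin{thm}\label{crit}
For an isometric system the following are equivalent.
\begin{itemize}
\item[(i)] The strong Ruelle operator theorem holds.
\item[(ii)] Both $T$ and $T^*$ have a positive continuous eigenfunction.
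\item[(iii)] There are $A\ge1$ and $\varepsilon>0$ such that, for infinitely many $n$,
every $\exp(-n^A)$-degenerate set $\JJ$ of multi-indices of length $n$ satisfies
\[
\sum_{J\in\JJ}q_J\le\exp(-n^\varepsilon)\,\varrho^n .
\]
\end{itemize}
\end{thm}

The proof needs three lemmas. In the first, the point is that the word length is
polynomial in $\log(1/\theta)$, although the generators may be as small as $\theta$.

\begin{lemma}\label{SK}
There is $C_1\ge1$ such that the following holds for large $t$. If $S$ is
$\exp(-t^{1/10})$-irreducible, then every point of $B(\id,e^{-t})$ is within
$e^{-t}/t$ of a product of at most $t^{C_1}$ elements of $S$.
\end{lemma}

\begin{proof}
Put $\tau=t^{1/10}$ and $\theta=e^{-\tau}$. Since $\|\ad X\|\ge c|X|$, for any
$X,Y\in\g$ there is $g\in S^{d^2}$ with
\begin{equation}\label{turn}
|[X,\Ad(g)Y]|\ge c\theta|X||Y| .
\end{equation}

\emph{A very small element.} Irreducibility, applied to orthogonal vectors, shows
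that some $z\in S$ has $|z|\ge c\theta$. By \eqref{turn} and \eqref{BCH} we can
replace $z$ by $z'=[z,gzg^{-1}]$ with $c\theta|z|^2\le|z'|\le C|z|^2$. We repeat this
until $|z|\le e^{-\tau^3}$ for the first time. As $\rho_0$ is small, this takes at most
$C\log t$ steps. We obtain a word $z=\exp V_1$ of length at most $t^C$ with
$e^{-3\tau^3}\le|V_1|\le e^{-\tau^3}$.

\emph{Binary multiples of a vector.} For $2\le k\le t$ put $k'=\lfloor k/2\rfloor$,
$k''=\lceil k/2\rceil$ and
\[
V_k=[V_{k'},\Ad(g_k)V_{k''}],
\]
with $g_k$ given by \eqref{turn}. The numbers $b_k=\log(1/|V_k|)$ satisfy
$b_k=b_{k'}+b_{k''}+O(\tau)$. Hence $b_2-b_1=b_1+O(\tau)$, and
$b_{k+1}-b_k=b_{k'+1}-b_{k'}+O(\tau)$ for $k\ge2$. Therefore
\begin{equation}\label{steps}
b_{k+1}-b_k=b_1+O(\tau\log t)\in[\tau^3/2,\,4\tau^3].
\end{equation}
In particular $2^k|V_k|\le2e^{-\tau^3}$.

For $0\le s\le k$ define words $z_{k,s}$ by $z_{1,s}=z^{2^s}$ and
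\[
z_{k,s}=[z_{k',s'},\,g_kz_{k'',s''}g_k^{-1}],
\]
where $s=s'+s''$ is any splitting with $0\le s'\le k'$ and $0\le s''\le k''$. The
recursion has depth at most $1+\log_2t$, so these words have length at most $t^C$.
Let $\epsilon_k$ be the least number such that
\[
|\log z_{k,s}-2^sV_k|\le\epsilon_k2^s|V_k|\qquad(0\le s\le k).
\]
Then $\epsilon_1=0$. As long as $\epsilon_{k'},\epsilon_{k''}\le1$, \eqref{BCH} and
\eqref{turn} give
$\epsilon_k\le C\theta^{-1}(\epsilon_{k'}+\epsilon_{k''}+e^{-\tau^3})$. By induction,
$\epsilon_k\le(C/\theta)^{1+\log_2t}e^{-\tau^3}\le e^{-\tau^3/2}$.

\emph{Approximation.} By \eqref{steps} there is $k$ with
$t+\tau^2\le b_k\le t+5\tau^3$, and it satisfies $\tau^7/4\le k\le t$. By
irreducibility we can choose successively $\gamma_1,\dots,\gamma_d\in S^{d^2}$ so that
$X_i=\Ad(\gamma_i)V_k$ is at distance at least $\theta|V_k|$ from the span of
$X_1,\dots,X_{i-1}$. Let $|Y|\le e^{-t}$. By Cramer's rule, $Y=\sum y_iX_i$ with
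\[
|y_i|\le\theta^{-d}e^{-t}/|V_k|\le e^{d\tau+5\tau^3}<2^k .
\]
Round each $y_i$ towards zero, expand it in base $2$, and multiply the corresponding
words $\gamma_iz_{k,s}^{\pm1}\gamma_i^{-1}$. There are at most $dk$ factors, and the
sum of their sizes is at most $\sigma=2de^{d\tau-t}$. The logarithm of the product
differs from $Y$ by at most $d|V_k|+\epsilon_k\sigma+C\sigma^2$, which is less than
$e^{-t}/t$.
\end{proof}

Let $\kappa$ be admissible for $\lambda$. We put
\[
\Lambda=(\log\lambda)^{C_1},\qquad r=cU^{-1/\alpha},
\]
with $c$ so small that $u$, $v$ and all $p_J$ with $|J|\le1/\kappa$ vary by a factor
of at most $1.1$ on every ball of radius $4r$. We write $\|\cdot\|_{y,r}$ for the norm
of $L^2(B(y,r))$.

\begin{lemma}\label{local}
Let $S\subset B(\id,r/\Lambda)$ be finite and
$\exp(-(\log\lambda)^{1/10})$-irreducible. If $uF\in\HH[\lambda/2,8\lambda]$, then for
every $y\in G$,
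\[
\|F\|_{y,r}\le C\Lambda\max_{s\in S}\|F\circ s-F\|_{y,3r}+\lambda^{-\alpha/3}\|F\|_2 .
\]
\end{lemma}

\begin{proof}
Let $0\le\chi\le1$ be $(1/r)$-Lipschitz, equal to $1$ on $B(y,r)$ and to $0$ outside
$B(y,2r)$. Put $\Phi=uF\cdot\Pi_{\sqrt\lambda}(\chi/u)$. Then
$\Phi\in\HH[\lambda/4,9\lambda]$ and
\[
\|\Phi-\chi F\|_2\le CU^2r^{-1}\lambda^{-\alpha/2}\|F\|_2 .
\]
Let $\g$ act by the derivatives of left translations. Some vector $X$ of an
orthonormal basis satisfies $\|X\Phi\|_2\ge c\lambda\|\Phi\|_2$, while every unit
vector acts on $\HH[0,9\lambda]$ with norm at most $9\lambda$. By Taylor's formula,
$g_0=\exp(c'X/\lambda)$ satisfies $\|\Phi\circ g_0-\Phi\|_2\ge c\|\Phi\|_2$ for a small
fixed $c'$. Lemma \ref{SK} gives $g=s_1\cdots s_\ell$, with $s_i\in S$ and
$\ell\le\Lambda$, within $1/(\lambda\log\lambda)$ of $g_0$. Hence
\[
\|\Phi\|_2\le C\|\Phi\circ g-\Phi\|_2 .
\]
Since $|g|\le2/\lambda$,
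\[
\|(\chi F)\circ g-\chi F\|_2\le\|F\circ g-F\|_{y,2r}+2(r\lambda)^{-1}\|F\|_2 .
\]
Finally $F\circ g-F=\sum_i(F\circ s_i-F)\circ(s_{i+1}\cdots s_\ell)$, and each
$s_{i+1}\cdots s_\ell$ maps $B(y,2r)$ into $B(y,3r)$. Combining these estimates proves
the lemma.
\end{proof}

For the third lemma we write $\Ad$ in the basis of $\g$ obtained from a Chevalley
basis. Each basis vector $X$ has an integer matrix $\ad X$ with eigenvalues in
$i\mathbb Z$.

\begin{lemma}\label{remez}
Fix $R\ge1$. Let $P\not\equiv0$ be a function on $G^R$ which is a polynomial of degree
at most $n$ in the entries of $\Ad(g_1)^{\pm1},\dots,\Ad(g_R)^{\pm1}$. For
$0<\sigma<1$, the set $\{|P|<\sigma\|P\|\}$ has Haar measure at most $C\sigma^{c/n}$.
If the polynomial has integer coefficients, then $\|P\|\ge e^{-Cn}$.
\end{lemma}

\begin{proof}
For a basis vector $X$, the entries of $\Ad(\exp tX)$ are trigonometric polynomials
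with coefficients in $\mathbb Q(i)$. A product of sufficiently many such circles
gives a surjection $\Psi$ from a torus $\mathbb T^N$ onto $\Ad(G)^R$. For each $x$,
the function $t\mapsto P(\Psi(t)x)$ is a trigonometric polynomial of degree at most
$Cn$ with supremum $\|P\|$.

A trigonometric polynomial of degree $n$ in one variable is less than $\sigma$ times
its supremum on a set of measure at most $C\sigma^{1/(2n)}$ \cite{Naz}. Start at a
maximum point and apply this to one variable at a time, with $\sigma^{1/N}$ in place
of $\sigma$. This gives the first assertion on $\mathbb T^N$ for every $x$, and
averaging over $x$ gives it on $G^R$. In the integer case, the Fourier coefficients of
$P\circ\Psi$ lie in $D^{-n}\mathbb Z[i]$ for a fixed integer $D$, and one of them is
nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Clearly (i) implies (ii). Under (ii) both eigenvalues equal $\varrho=1$, so $T^n1$ and
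$T^{*n}1$ are bounded above and below. Lemma \ref{bounded} and Proposition
\ref{finite} then give (i).

\emph{(i) implies (iii), with $A=1$.} Let $\JJ$ be $e^{-n}$-degenerate. Fixing one
element of $\JJ$, we find unit vectors $X,Y$ with
$|\langle\Ad(w_J)X,Y\rangle|<e^{-n}$ for all $J\in\JJ$. Let $\sigma=\exp(-n^c/2)$,
where $c<1$ is the exponent in (i). For $x\in G$ put
\[
f_x(y)=\max\big(0,\,1-|\langle\Ad(yx^{-1})X,Y\rangle|/\sigma\big).
\]
The matrix coefficient here has $L^2$ norm $d^{-1/2}$. So Lemma \ref{remez} gives
$\int f_x\le C\sigma^{c'}$ for some $0<c'\le1$. Also
$\|f_x\|_{C^\alpha}\le C/\sigma$. For large $n$, (i) yields
\[
\sum_{J\in\JJ}p_J(x)\le2T^nf_x(x)\le C\sigma^{c'} .
\]
Integrate over $x$ and use \eqref{qJ}.

\emph{(iii) implies (i).} Take a large $n$ as in (iii) and put $t=n^{10A}$. By
Proposition \ref{finite} it suffices to show that each $\lambda$ with
$t\le\log\lambda\le t^{B_0}$ is damped. Define $\kappa$ by $4\kappa n=\Lambda^{-3}$.
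Then $\log(1/\kappa)\le C\log n$. So $\kappa$ is admissible and
\begin{equation}\label{sizes}
U,\ \Lambda/r\le\exp\big((\log n)^C\big).
\end{equation}
We verify \eqref{poin}. Let $uF\in\HH[\lambda/2,8\lambda]$. For $|J|=n$ put
$\pi_J(z)=u(z)\,(vp_J)(w_J^{-1}z)$, so that $\sum_J\pi_J=uT^{*n}v$. After a change of
variables, $E_n(F)=\int\omega\,dz$, where
\[
\omega=\sum_J\pi_J\,(F-\bar F\circ w_J^{-1})^2+F^2\Big(e^{\kappa n}uv-\sum_J\pi_J\Big).
\]
Fix $y\in G$, and put $W=u(y)v(y)$ and $E_y=\int_{B(y,4r)}\omega$. We claim that
\begin{equation}\label{claim}
W\|F\|_{y,r}^2\le C\Lambda^2E_y+2U^2\lambda^{-2\alpha/3}\|F\|_2^2 .
\end{equation}

Suppose first that $\sum_J\pi_J(y)\le W/2$. On $B(y,4r)$ we then have $uv\ge0.8W$ and
$\sum_J\pi_J\le0.7W$. So $\omega\ge WF^2/10$ there, and \eqref{claim} holds.

Suppose now that $\sum_J\pi_J(y)>W/2$. Put
$\delta_J=\|F-\bar F\circ w_J^{-1}\|_{y,4r}$. Then $\sum_J\pi_J(y)\delta_J^2\le2E_y$.
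By Markov's inequality, the multi-indices with
\begin{equation}\label{good}
\delta_J^2\le8E_y/W
\end{equation}
have total mass $\sum\pi_J(y)\ge W/4\ge1/4$. Cover $G$ by $C(\Lambda/r)^d$ sets of
diameter less than $r/\Lambda$, and note that $\pi_J\le U^2q_J$. By the pigeonhole
principle there is a set $\JJ$ of multi-indices satisfying \eqref{good} such that
\[
S(\JJ)\subset B(\id,r/\Lambda),\qquad\sum_{J\in\JJ}q_J\ge c\,(r/\Lambda)^dU^{-2}.
\]
By \eqref{sizes} this sum exceeds $\exp(-n^\varepsilon)$. So (iii) shows that $S(\JJ)$
is $\exp(-n^A)$-irreducible, and we have $n^A\le(\log\lambda)^{1/10}$. For
$s=w_Iw_J^{-1}\in S(\JJ)$,
\[
F\circ s-F=(F-\bar F\circ w_I^{-1})\circ s-(F-\bar F\circ w_J^{-1}).
\]
Hence $\|F\circ s-F\|_{y,3r}\le\delta_I+\delta_J$. Lemma \ref{local} and \eqref{good}
now give \eqref{claim}.

Integrating \eqref{claim} over $y$ and dividing by $r^d$, we obtain
\[
\|F\|_{uv}^2\le C\Lambda^2E_n(F)+CU^2r^{-d}\lambda^{-2\alpha/3}\|F\|_2^2 .
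\]
The last term is at most $\frac12\|F\|_{uv}^2$. Thus
$E_n(F)\ge\Lambda^{-3}\|F\|_{uv}^2$, which is \eqref{poin}. By Lemma \ref{damp},
$\lambda$ is damped.
\end{proof}

\section{\bf Liouville systems and free systems}

\begin{proof}[Proof of Theorem \ref{liou}]
Take $\eta$ and $\ell$ as in the definition, for a large $A$. Write
$\eta^2=\exp(\delta V)$ with $|V|=1$ and $\delta=2|\eta|$. Then
$L=\log(1/\delta)\ge\ell^A-1$. Fix a finite set $Q$ of words, independent of $\eta$,
such that $\Ad Q$ spans $\End\g$. Put
\[
S=\{\id\}\cup\{g\eta^{\pm2}g^{-1}:g\in Q\}.
\]
The vectors $\Ad(g)V$, $g\in Q$, span $\g$, and $\g$ is simple. So for unit vectors
$X,Y$ there are $0\le j\le d$ and $V_1,\dots,V_j\in\Ad(Q)V$ with
$|\langle\ad V_1\cdots\ad V_jX,Y\rangle|\ge c$. By compactness, $c$ does not depend on
$X,Y,V$. The elements $s_i=\exp(\delta V_i)$ belong to $S$, and
\[
(\Ad s_1-1)\cdots(\Ad s_j-1)=\delta^j\big(\ad V_1\cdots\ad V_j+O(\delta)\big).
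\]
Expanding the left side shows that $S$ is $c\delta^d$-irreducible.

For any small $\kappa$, the inequalities $Tu\le e^\kappa u$ and $T^*v\le e^\kappa v$
give $u\circ w_j\le Cu$ and $v\circ w_j^{-1}\le Cv$. The system is symmetric, so
$u\circ w_j\asymp u$ and $v\circ w_j\asymp v$, uniformly in $\kappa$. Hence composition
with $w_j^{\pm1}$ is bounded for $\|\cdot\|_{uv}$, and
$\|F\circ w_iw_j^{-1}-F\|_{uv}^2\le CE_1(F)$. Each element of $S$ is a word of even
length at most $2\ell+C$. By telescoping,
\[
\|F\circ s-F\|_{uv}^2\le C^\ell E_1(F)\qquad(s\in S).
\]

Put $t=L^{11}$ and let $t\le\log\lambda\le t^{B_0}$. With the last constant $C$,
define $\kappa$ by $4\kappa=C^{-\ell}\Lambda^{-3}$. Then
$\log(1/\kappa)\le C\ell+C\log L$, which is at most $L^{c_0}$ if $A$ is large. So
$\kappa$ is admissible, $\log U\le\sqrt L$, and $\delta<r/\Lambda$. Also
$c\delta^d\ge\exp(-t^{1/10})$. Lemma \ref{local} therefore applies to $S$ at every
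point $y$. We square its conclusion, multiply by $u(y)v(y)$, and integrate as at the
end of \S4. This gives $\|F\|_{uv}^2\le C^\ell\Lambda^3E_1(F)$ whenever
$uF\in\HH[\lambda/2,8\lambda]$. Lemma \ref{damp} with $n=1$ and Proposition
\ref{finite} finish the proof.
\end{proof}

\begin{de}
A tuple $a\in G^R$ is \emph{separated} if it is a free basis of a dense subgroup and
there is $A$ with the following property. For large $n$, every set
$S=S^{-1}\subset B(\id,\rho_0)$ that contains $\id$ and two noncommuting words of
length at most $n$ in the $a_i^{\pm1}$ is $\exp(-n^A)$-irreducible. We let $\Omega$ be
the set of separated tuples.
\end{de}

\begin{pro}\label{sep}
The set $\Omega$ has full measure. If $G=\SO(3)$, it contains every free basis which
is not Liouville.
\end{pro}

\begin{proof}
For elements $g_1,\dots,g_{d^2}$ of the free group $\mathbb F_R$, let $P(a)$ be the
determinant of the $d^2$ matrices $\Ad g_i(a)$, regarded as vectors of
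$\mathbb R^{d^2}$. Words of length at most $n$ give at most $e^{Cn}$ such polynomials.
By Lemma \ref{remez} and the Borel--Cantelli lemma, almost every $a$ has the following
property: for all large $n$, each of them either vanishes identically or satisfies
$|P(a)|\ge\exp(-n^3)$. Fix such a tuple $a$.

Let $g,g'\in\mathbb F_R$ be noncommuting. By \cite[Theorem 1.1]{BGGT}, the
complexification of $G$ contains a free group of rank two, and hence one of rank $R$,
in which every noncommuting pair generates a Zariski dense subgroup. Since $G$ is
Zariski dense in its complexification, Burnside's theorem shows that some $P$ formed
from words in $g,g'$ is not identically zero on $G^R$. So $P(a)\ne0$, and
$\Ad g(a),\Ad g'(a)$ generate the algebra $\End\g$. In particular $g(a)\ne\id$. Thus
$a$ is a free basis. The group it generates is infinite and irreducible on $\g$, so it
is dense.

The words of length at most $d^2$ in $g(a)^{\pm1},g'(a)^{\pm1}$ already span $\End\g$.
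If $g,g'$ have length at most $n$ and $n$ is large, some $d^2$ of these words have
determinant at least $\exp(-(d^2n)^3)$ in modulus. By Cramer's rule, $a$ is separated
with $A=4$.

Now let $G=\SO(3)$, where $\Ad$ is the action on $\mathbb R^3$ and every nonabelian
free subgroup is dense. Let $g,g'\in S$ with $\delta=|[g,g']|>0$. It suffices to show
that $S$ is $c\delta^C$-irreducible. By \eqref{BCH}, the two rotation angles and the
angle between the two axes are at least $c\delta$. Given a unit vector $X$, one of the
axes, say that of $g$, makes an angle at least $c\delta$ with the line through $X$. The
vectors $X_1=gX-X$ and $X_2=gX_1$ span a parallelogram of area at least $c\delta^5$ in
the plane perpendicular to this axis. That plane makes an angle at least $c\delta^2$
with its image under $g'$. So three of $X_1,X_2,g'X_1,g'X_2$ have determinant at least
$c\delta^C$ in modulus. For every unit $Y$, one of them therefore has inner product at
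least $c\delta^C$ with $Y$ in modulus, as required.
\end{proof}

\begin{lemma}\label{atoms}
Let $a\in\Omega$, and let the maps be $a_1,\dots,a_R$ or
$a_1^{\pm1},\dots,a_R^{\pm1}$. Suppose that for large $n$,
\[
\sum_{|J|=n,\ w_J=\gamma}q_J\le e^{-cn}\varrho^n\quad\text{for all }\gamma\in G .
\]
Then the strong Ruelle operator theorem holds.
\end{lemma}

\begin{proof}
Let $\JJ$ be an $\exp(-(2n)^A)$-degenerate set of multi-indices of length $n$. The
elements of $S(\JJ)$ commute, so they lie in a cyclic subgroup of the free group. Such
a subgroup has at most $4n+1$ elements of length at most $2n$. Hence $w_J$ takes at
most $4n+1$ values on $\JJ$, and condition (iii) of Theorem \ref{crit} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}]
We have $q_{IJ}\le q_Iq_J$, and distinct multi-indices give distinct elements $w_J$. So
the stated condition implies the hypothesis of Lemma \ref{atoms}. Conversely, let
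$Th=\varrho h$ with $h$ positive and continuous. The functions
$p_j\cdot(h\circ w_j)/(\varrho h)$ are positive and sum to $1$, so each is at most
$1-c$. Multiplying along $J$ gives $q_J\le C(1-c)^n\varrho^n$ for $|J|=n$.
\end{proof}

When inverses are present, words can cancel, and we must show that the walk does not
linger in the free group. Let $\Sigma=\{a_1^{\pm1},\dots,a_R^{\pm1}\}$, where $a$ is a
free basis of a dense subgroup $\Gamma$. Let $(p_s)_{s\in\Sigma}$ be positive
continuous probabilities. For $x\in G$, consider the walk on the Cayley tree of
$\Gamma$ that moves from $\gamma$ to $s\gamma$ with probability $p_s(\gamma x)$.

\begin{lemma}\label{tree}
The probability that this walk, started at $\id$, is at a given vertex at time $n$ is at
most $e^{-cn}$. The constant $c$ does not depend on $x$ or on the vertex.
\end{lemma}

\begin{proof}
We use electrical networks, as in \cite[Chapter 2]{LP}. A nearest neighbour walk on a
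tree is given by conductances. Consider a ray $\gamma_i=s_i\gamma_{i-1}$, put
$x_i=\gamma_ix$, and let $\mathcal C_i$ be the conductance of the edge
$\{\gamma_{i-1},\gamma_i\}$. Then
\begin{equation}\label{cond}
\log(\mathcal C_{i+1}/\mathcal C_i)=\log p_{s_{i+1}}(x_i)-\log p_{s_i^{-1}}(x_i).
\end{equation}
Fix $\gamma_0,\gamma_1$ and continue the ray uniformly at random without backtracking.
Then $(x_i,s_i)$ is a Markov chain on $G\times\Sigma$. The product of Haar measure and
the uniform measure is stationary, and \eqref{cond} has mean zero under it.

There is no other stationary measure. Indeed, after right convolution we may assume that
a stationary measure has a continuous density. The set where the density is largest is
closed and contains all predecessors of its points. The reduced words that begin and end
with $s$ form a semigroup. Its closure is a subgroup containing $s$ and all $ss's$ with
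$s'\ne s^{-1}$, so it equals $G$. Hence the density is constant.

By unique ergodicity there is $n_0$ such that the expectation of
$\log(\mathcal C_{n_0+1}/\mathcal C_1)$ is at least $-n_0/10$ from every initial state.
We apply Azuma's inequality to blocks of length $n_0$. It shows that, with probability
at least $1/2$,
\[
\mathcal C_i\ge c\,2^{-i}\mathcal C_1\quad\text{for all }i .
\]
The law of the ray conditioned on this event defines a unit flow from $\gamma_0$ to
infinity through $\gamma_1$. The flow through an edge of level $i$ is at most
$2\cdot3^{1-i}$, and the flows at each level sum to $1$. So its energy is at most
$C\sum_i(2/3)^i/\mathcal C_1$. By Thomson's principle, the walk started at $\gamma_1$
never visits $\gamma_0$ with probability at least $c$. This holds for every oriented
edge and every $x$.

Fix a vertex $\gamma^*$, and let $\phi(\gamma)$ be the probability of reaching it from
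$\gamma$. Then $\phi$ is superharmonic. Every vertex $\gamma$ has a neighbour farther
from $\gamma^*$, and there $\phi\le(1-c)\phi(\gamma)$. We apply the identity
$2\sqrt\xi=1+\xi-(1-\sqrt\xi)^2$ to $\xi=\phi(s\gamma)/\phi(\gamma)$ and get
\[
\sum_sp_s(\gamma x)\sqrt{\phi(s\gamma)}\le e^{-c}\sqrt{\phi(\gamma)} .
\]
Iterating, and using $\phi\le1=\phi(\gamma^*)$, proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $\varrho=1$. By Proposition \ref{sep}, $\Omega$ has full measure. Let
$a\in\Omega$. For the family $\{a_i\}$ we have $\max p_j<1$, so Theorem \ref{weights}
applies. For the family $\{a_i^{\pm1}\}$, Lemma \ref{tree} says that
$\sum_{|J|=n,\,w_J=\gamma}p_J(x)\le e^{-cn}$ for all $x$ and $\gamma$. Integrating over
$x$ and using \eqref{qJ}, we obtain the hypothesis of Lemma \ref{atoms}. Finally, a free
basis in $\SO(3)$ is separated or Liouville, by Proposition \ref{sep}. In the second
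case Theorem \ref{liou} applies.
\end{proof}

\begin{re}\label{rem}
Suppose that the matrices $\Ad w_j$ have algebraic entries in some basis. The spectral
gap theorem of \cite{BG,BS} then replaces the powers of $\log\lambda$ in Lemma
\ref{gap} by constants. Whenever the strong Ruelle operator theorem holds for such a
system, Step 4 of Proposition \ref{finite} shows that the convergence is exponential.
\end{re}

\begin{re}
We have not decided whether the conditions of Theorem \ref{crit} hold for every
isometric system. We expect that they can fail for Diophantine maps with strongly
peaked weights, but we have no example.
\end{re}

\begin{ex}
Let $a_1,a_2$ be the rotations of the sphere $S^2$ through the angle $\arccos(3/5)$ about
two coordinate axes. They form a free basis \cite{Swi}. A nontrivial word of length
$\ell$ has entries in $5^{-\ell}\mathbb Z$, so its distance from the identity is at least
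$c5^{-\ell}$. By Proposition \ref{sep}, $(a_1,a_2)\in\Omega$.

Let $p:S^2\to(0,1)$ be any H\"older function, and put
\[
Tf(x)=p(x)f(a_1x)+(1-p(x))f(a_2x).
\]
No distance is ever contracted, and \eqref{JY} fails for every $n$. By Theorem
\ref{main} and Remark \ref{rem}, the chain nevertheless has a unique stationary measure
$\mu$, this measure has a positive H\"older density, and $T^nf\to\mu(f)$ uniformly and
exponentially fast for every $f\in C^\alpha(S^2)$.
\end{ex}

\end{document}
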